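\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\K{{\mathbb K}}
\def\S{\Sigma}
\def\s{\sigma}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title[Freezing on quasi-crystals]{Freezing on quasi-crystals: sharp thresholds and critical behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study potentials on a full shift that decay with the distance to a subshift $\K$. For every infinite irreducible $\K$ of linear complexity, we determine which monotone doubling rates of decay produce a freezing phase transition. The rate $1/n$ does so if and only if $\K$ is power-free. In $\Z^d$, the rate $n^{-d}$ freezes on every linearly repetitive subshift, whereas $o(n^{-d})$ freezes on no subshift. For the Thue-Morse subshift we also describe the transition. We identify the critical parameter $\gamma_*$ of the renormalization fixed point of Bruin and Leplaideur, and prove that its pressure vanishes like $\exp(-\kappa/\sqrt{\gamma_*-\gamma})$. For all rates asymptotic to $1/n$, the critical exponent is a universal function of the critical parameter.
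\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A system \emph{freezes} when its equilibrium states become ground states at a positive temperature. In Hofbauer's example \cite{Hof} the ground state is a fixed point of the shift. Bruin and Leplaideur \cite{BL1} replaced this point by a quasi-crystal, the Thue-Morse subshift $\K$, and considered potentials of size $n^{-a}$ at distance $2^{-n}$ from $\K$. Their main result states that freezing occurs for $a<1$ and not for $a>1$. They left open the case $a=1$, which contains a fixed point $\wt V$ of their renormalization operator. The Fibonacci subshift was considered in \cite{BL2}.

B\'edaride, Cassaigne, Hubert and Leplaideur \cite{BCHL} pointed out gaps in the proofs of \cite{BL1,BL2}, and proved freezing for the Thue-Morse subshift with $a=1$. They bound the critical parameter of one such potential by $16.6$ and leave its exact value as an open problem. Chazottes, Kucherenko and Quas \cite{CKQ} constructed a freezing potential for every proper subshift over $\Z^d$. For constant-box substitutions their rate is $n^{-d}\log n$, and they exclude freezing when $\sum_n n^{d-1}\mathrm{Var}_n<\infty$. In dimension one, Jiang, Li and Sun \cite{JLS} found the moduli of continuity for which \emph{some} potential freezes, using a specially built subshift of positive entropy. In particular they exclude the rate $o(1/n)$.

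Here the quasi-crystal is prescribed, and we ask two questions: which rates freeze on it, and how does the pressure behave at the transition? We answer the first for irreducible subshifts of linear complexity, and find the optimal rate for linearly repetitive subshifts in all dimensions. We answer the second for the Thue-Morse subshift. The transition of $\wt V$ turns out to have infinite order, with a singularity of Kosterlitz-Thouless form. Infinitely flat pressure functions are known for interval maps, see Bruin and Todd \cite{BT} and Coronel and Rivera-Letelier \cite{CRL}. Our mechanism, a random walk on scales, is close to that of \cite{BT}, where bounds of a similar shape appear.

\subsection{Statements of results}
Let $\CA$ be a finite alphabet, and let $\S$ be $\CA^\N$ (in which case $d=1$) or $\CA^{\Z^d}$. Accordingly, let $B_n$ be $[0,n)$ or $[-\lfloor n/2\rfloor,\lceil n/2\rceil)^d$. Let $\K\subsetneq\S$ be a non-empty subshift on which the shift $\s$ is onto, and let $h(\K)$ be its entropy. A pattern is \emph{legal} if it occurs in $\K$, and $p(n)$ is the number of legal patterns on $B_n$. Put
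$$
\delta(x)=\sup\{n\ge0: x|_{B_n}\text{ is legal}\}.
$$
In the notation of \cite{BL1}, $d(x,\K)=2^{-\delta(x)}$.

A potential $V$ is \emph{admissible} if it is continuous, zero on $\K$ and positive elsewhere. We set
$$
\CP(\gamma)=\sup_\mu\Big\{h_\mu-\gamma\int V\,d\mu\Big\},\qquad
\gamma_c=\inf\{\gamma:\CP(\gamma)=h(\K)\}\in(0,\infty],
$$
where $\mu$ runs over the invariant probabilities. We say that $V$ \emph{freezes} if $\gamma_c<\infty$. For $\gamma>\gamma_c$ the equilibrium states are exactly the measures of maximal entropy of $\K$, and for $\gamma<\gamma_c$ none is supported on $\K$. The letters $c,C$ denote positive constants, and $\asymp$ means equality up to such factors.

\subsubsection{Results on the existence of the transition}
In dimension one, let $\K_n$ be the set of sequences whose subwords of length $n$ are all legal. Let $\ind(n)$ be the largest ratio $n/q$, where $q$ is the least period of a legal word of length $n$. Thus $1\le\ind(n)\le n$. We call $\K$ \emph{power-free} if $\ind$ is bounded, and \emph{irreducible} if for all legal $u,u'$ some word $uwu'$ is legal.

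\begin{theorem}[Linear complexity]\label{thm-linear}
Let $\K\subset\CA^\N$ be infinite and irreducible, with $p(n)=O(n)$. Let $v>0$ be non-increasing with $v(2n)\ge cv(n)$, and let $V$ be admissible with $V\asymp v(\delta)$ outside $\K$. The following are equivalent:
\begin{enumerate}
\item[(i)] $V$ freezes;
\item[(ii)] $h(\K_n)=O(v(n))$;
\item[(iii)] $\log(1+\ind(n))=O(nv(n))$.
\end{enumerate}
In particular, $V\asymp(1+\delta)^{-a}$ freezes if and only if $a<1$, or $a=1$ and $\K$ is power-free.

If $\K$ is power-free, the assumption $v(2n)\ge cv(n)$ can be dropped, and $V$ freezes if and only if $\liminf nv(n)>0$.
\end{theorem}

Infinite primitive substitution subshifts are minimal, power-free and of linear complexity \cite{DHS}. So the rate $1/n$ freezes on all of them, including the Fibonacci subshift. A Sturmian subshift is power-free exactly when its slope has bounded partial quotients \cite{Mig}. So the same rate fails to freeze for almost every slope. When $V$ is a function of $\delta$, the phase $\gamma<\gamma_c$ is described by Proposition~\ref{prop-high}.

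A subshift is \emph{linearly repetitive} if there is an integer $R$ such that every legal pattern of side $Rn$ contains all legal patterns of side $n$. Primitive substitutions by cubic blocks are the standard examples.

\begin{theorem}[All dimensions]\label{thm-Zd}
Let $\K\subsetneq\CA^{\Z^d}$ be a subshift.
\begin{enumerate}
\item[(a)] If $\K$ is linearly repetitive, every admissible $V\ge c(1+\delta)^{-d}$ freezes.
\item[(b)] Let $\K$ be arbitrary, and let $V$ be any continuous function such that
$$
\omega_n:=\sup\{|V(x)-V(y)|: x\in\K,\ y\in\S,\ x|_{B_n}=y|_{B_n}\}=o(n^{-d}).
$$
Then no equilibrium state of any $-\gamma V$ is supported on $\K$.
\end{enumerate}
\end{theorem}

\subsubsection{Results on the Thue-Morse transition}
Now let $\K\subset\{0,1\}^\N$ be the subshift of $H:0\to01,\ 1\to10$, with invariant measure $\mu_\K$. Let $\CR V=V\circ H+V\circ\s\circ H$. The fixed point of \cite[Theorem 2]{BL1} is $\wt V=\tilde v(\delta)$, where
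$$
\tilde v(2)=2\log\tfrac43,\qquad \tilde v(n)=\log\tfrac n{n-1}\quad(n\ge3),\qquad \tilde v(\infty)=0;
$$
see Lemma~\ref{lem-fixed} and also \cite{BHL}.

The transition is governed by a single analytic function $\Lambda(\gamma,s)$, which does not depend on the potential. It is the leading eigenvalue of the $2\times2$ matrix \eqref{eq-G}, whose entries are explicit series over Thue-Morse words. We define $\gamma_*>2$, and $s(\gamma)\ge0$ for $\gamma\ge\gamma_*$, as the unique solutions of
$$
\Lambda(\gamma_*,0)=1,\qquad \Lambda(\gamma,s(\gamma))=1.
$$
The function $s$ increases continuously from $0$ to $\infty$.

\begin{theorem}[Infinite order at the fixed point]\label{thm-KT}
The potential $\wt V$ freezes exactly at $\gamma_c=\gamma_*$. As $\gamma\uparrow\gamma_*$,
$$
\CP(\gamma)\asymp\exp\Big(-\frac{\kappa}{\sqrt{\gamma_*-\gamma}}\Big),
\qquad
\kappa=\pi\sqrt{\frac{\partial_s^2\Lambda(\gamma_*,0)}{2|\partial_\gamma\Lambda(\gamma_*,0)|}}\in(0,\infty).
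$$
The only equilibrium state at $\gamma_*$ is $\mu_\K$.
\end{theorem}

\begin{theorem}[Critical exponents]\label{thm-exp}
Let $V=v(\delta)$ be admissible with $nv(n)\to1$. Then $\gamma_*\le\gamma_c<\infty$ and
$$
\lim_{\gamma\uparrow\gamma_c}\frac{\log\CP(\gamma)}{\log(\gamma_c-\gamma)}=\max\Big\{1,\frac1{2s(\gamma_c)}\Big\}\in[1,\infty].
$$
We have $\gamma_c=\gamma_*$ whenever $v\ge\tilde v$, for instance for $v(n)=1/(n-1)$. Every $\gamma_c\in[\gamma_*,\infty)$ occurs for some $v$, and hence so does every exponent in $[1,\infty]$.
\end{theorem}

For general $v$, the proof characterizes $\gamma_c$ as the parameter at which an explicit infinite matrix has norm one. We do not decide whether $\gamma_c=\gamma_*$ for the particular choice $v(n)=1/n$.

\subsection{Outline of the paper}
Section~\ref{sec-freeze} starts with an entropy inequality valid for all subshifts, and then proves Theorems~\ref{thm-linear} and \ref{thm-Zd}. Section~\ref{sec-TM} reduces the Thue-Morse pressure to a matrix on which renormalization acts by translation. Theorems~\ref{thm-KT} and \ref{thm-exp} are proved in Section~\ref{sec-crit}. None of the thermodynamic estimates of \cite{BL1,BL2} is used.

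\section{Entropy close to a subshift}\label{sec-freeze}

\subsection{A key proposition}
Two disjoint cubes of $\Z^d$ are \emph{adjacent} if their distance in the sup norm is $1$. For $k\ge1$, consider adjacent cubes $Q,Q'$ of sides $2^k,2^{k-1}$ and a pattern on $Q'$. Let $\ext_k$ be the maximum, over these data, of the number of legal extensions to $Q\cup Q'$. Put $\ext_0=\#\CA$, and
$$
J_0=[0,6),\qquad J_k=[3\cdot2^k,6\cdot2^k)\quad(k\ge1).
$$

\begin{proposition}\label{prop-key}
Every invariant probability $\mu$ with $\mu(\K)=0$ satisfies
$$
h_\mu\le\sum_{k\ge0}2^{-kd}\log(4\ext_k)\,\mu(\delta\in J_k).
$$
\end{proposition}

Dyadic tilings are also used in \cite{CKQ}. We require a legal margin around each tile, as in Whitney's decomposition of an open set. Neighboring tiles then have comparable sizes, so each can be predicted from a neighbor.

\begin{proof}
In the one-sided case we pass to the natural extension. For a dyadic cube $Q$, let $Q^*$ be the concentric cube of three times the side. Given $x$, call $Q$ \emph{good} if $x|_{Q^*}$ is legal. Dyadic subcubes of good cubes are good. By invariance, a cube of side $2^k$ is good with probability $\mu(\delta\ge3\cdot2^k)$.

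Subdivide $D=[0,2^N)^d$ dyadically, stopping at good cubes and at single sites. Call the pieces \emph{tiles}. For $k<N$, a given site lies in a tile of side $2^k$ with probability $\mu(\delta\in J_k)$. The expected number of such tiles is therefore
\begin{equation}\label{eq-tiles}
\#D\cdot2^{-kd}\mu(\delta\in J_k).
\end{equation}
The subdivision tree has at most twice as many nodes as leaves, and it has a prefix code with one bit per node. So the entropy of the tiling is at most $\log4$ times the expected number of tiles.

Let $Q$ be a tile of side $2^k\ge2$. Suppose that an adjacent tile had side at most $2^{k-2}$. Its parent $U$ would satisfy $U^*\subset Q^*$, so $U$ would be good and would not have been subdivided. Hence every adjacent tile contains a cube $Q'$ of side $2^{k-1}$ adjacent to $Q$. Since $Q\cup Q'\subset Q^*$, the pattern on $Q'$ leaves at most $\ext_k$ possibilities on $Q$. For a single site there are $\ext_0$ possibilities.

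Given the tiling, list the tiles so that the first one, $Q_1$, contains the origin, and each later one is adjacent to an earlier one. Reveal $x$ in this order. By \eqref{eq-tiles}, the entropy of $x|_D$ is at most
$$
\log 4+\log\#\CA\int\#Q_1\,d\mu+\#D\sum_{k<N}2^{-kd}\log(4\ext_k)\,\mu(\delta\in J_k).
$$
For $k\ge1$, the side of $Q_1$ is at least $2^k$ with probability at most $\mu(\delta\ge3\cdot2^k)$. This tends to $\mu(\K)=0$, so $\int\#Q_1\,d\mu=o(\#D)$. Divide by $\#D$ and let $N\to\infty$.
\end{proof}

\begin{corollary}\label{cor-key}
An admissible $V$ freezes if, for all large $k$,
$$
V\ge c\big(2^{-kd}\log(4\ext_k)-h(\K)\big)\quad\text{on }\{\delta\in J_k\}.
$$
\end{corollary}

\begin{proof}
Each $\{\delta\in J_k\}$ is compact and disjoint from $\K$, so the inequality holds for all $k$ after decreasing $c$. Then $h_\mu\le h(\K)+c^{-1}\int V\,d\mu$ if $\mu(\K)=0$. The same holds if $\mu(\K)=1$, and both sides are affine in $\mu$.
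\end{proof}

\begin{remark}
We have $\ext_k\le p(2^k)$ for $k\ge1$. So for an arbitrary subshift it suffices that $V$ dominates $n^{-d}\log p(n)-h(\K)+n^{-d}$ on $\{\delta\in J_k\}$, where $n=2^k$. The last term is optimal by Theorem~\ref{thm-Zd}(b). Its counterpart in \cite{CKQ} is $n^{-d}\log\log n$. $\hfill\blacksquare$
\end{remark}

\subsection{Linear complexity: Proof of Theorem~\ref{thm-linear}}

\begin{proof}[Proof of Theorem~\ref{thm-linear}]
Note that $h(\K)=0$.

\medskip\noindent
\emph{(i) implies (ii).} Let $\mu$ have maximal entropy on $\K_n$. Since $\delta\ge n$ on $\K_n$, we get $h(\K_n)\le\gamma_c\int V\,d\mu\le Cv(n)$.

\medskip\noindent
\emph{(ii) implies (iii).} Consider the Rauzy graph whose vertices and edges are the legal words of lengths $m$ and $m+1$. Its infinite paths are the points of $\K_{m+1}$. It is strongly connected, and some vertex has two outgoing edges because $\K$ is infinite.

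From any vertex $u$, take a shortest path to such a vertex, follow either edge, and return to $u$ by a shortest path. This gives two distinct first-return loops at $u$, of lengths at most $2p(m)$. They can be concatenated freely, so
\begin{equation}\label{eq-twoloops}
h(\K_m)\ge h(\K_{m+1})\ge\frac{\log2}{2p(m)}\ge\frac cm.
\end{equation}

Now let $m=\lfloor n/2\rfloor$ and suppose $\ind(n)\ge2$. A legal word of length $n$ and period $q=n/\ind(n)$ gives a loop $\lambda$ of length $q$. One of the two first-return loops at its base point, say $\lambda'$, is not an initial segment of $\lambda$. The loops $\lambda^j\lambda'$ with $0\le j\le\ind(n)$ form a prefix code, and their lengths are at most $Cn$. Hence
$$
\log(1+\ind(n))\le Cn\,h(\K_{\lfloor n/2\rfloor}).
$$
By \eqref{eq-twoloops} this also holds when $\ind(n)<2$. The doubling property of $v$ now gives (iii).

\medskip\noindent
\emph{(iii) implies (i).} Let $n=2^{k-1}$ be large. Since $p(n)\le C_0n$, some $m\in[n/2,n)$ satisfies $p(m+1)-p(m)\le2C_0$. So at most $2C_0$ legal words of length $m$ are right-special, that is, have more than one legal next letter.

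Extend a legal word of length $m$ by $\lfloor m/2\rfloor$ letters, one at a time. The next letter is forced unless the last $m$ letters form a right-special word $u=u_0\dots u_{m-1}$. We call this a visit to $u$. Let $q$ be the least period of $u$. The time $t\le m/2$ between two visits is a period of $u$, hence a multiple of $q$ by the Fine-Wilf theorem. The letter following the earlier visit is then $u_{m-t}=u_{m-q}$.

Consequently the extension is determined once we know, for each right-special $u$, the number of visits and the letter following the last one. There are at most $1+\ind(m)$ visits. So the number of extensions is at most $(\#\CA\,(2+\ind(m)))^{2C_0}$.

Eight such steps add at least $2^k$ letters. Extensions to the left are treated in the same way. Therefore
$$
2^{-k}\log(4\ext_k)\le \frac Cm\log(1+\ind(m))\le Cv(m)\le Cv(6\cdot2^k),
$$
and Corollary~\ref{cor-key} applies.

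\medskip
The statement on $(1+\delta)^{-a}$ follows from (iii) and $1\le\ind(n)\le n$. Finally, neither the first implication nor \eqref{eq-twoloops} uses doubling, so freezing always forces $\liminf nv(n)>0$. If $\K$ is power-free, this condition is also sufficient, since $V$ then dominates a multiple of the freezing potential $(1+\delta)^{-1}$.
\end{proof}

\subsection{The potential $n^{-d}$: Proof of Theorem~\ref{thm-Zd}}

\begin{proof}[Proof of Theorem~\ref{thm-Zd}]
(a) By Corollary~\ref{cor-key}, it suffices to show that $\ext_k$ is bounded. Let $Q,Q'$ be adjacent, of sides $2n$ and $n$ with $n\ge R$, and fix $y\in\K$. Every legal pattern on $Q\cup Q'$ is read in $y$ on $(Q\cup Q')+t$, for some $t$ in a fixed cube of side $3Rn$. Cover this cube by a bounded number of cubes of side $r=\lfloor n/R\rfloor$.

Suppose that $t,t'$ lie in the same small cube and give the same pattern on $Q'$. Then $y_i=y_{i+t'-t}$ for all $i\in Q'+t$. Now $y|_{Q'+t}$ contains every legal pattern of side $r$, and any two sites differing by $t'-t$ fit in a cube of side $r$. So $t'-t$ is a period of $y$, and $t,t'$ give the same pattern on $Q$. Thus $\ext_k$ is at most the number of small cubes.

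(b) Let $\nu$ be an invariant probability on $\K$, and let $f$ be an illegal pattern of side $r$. For a multiple $N$ of $r$, partition $\Z^d$ periodically into $N$-cubes, and each of these into $r$-cubes. Draw $x$ according to $\nu$. Independently in each $N$-cube, choose one $r$-cube uniformly and overwrite it with $f$. Call the result $y$, and let $\mu$ be the average of the $N^d$ translates of its law.

The chosen cubes are the only cubes of the fine partition on which $y$ is illegal. So $y$ determines the choices, and it determines $x$ outside the chosen cubes. Hence
$$
h_\mu\ge h_\nu+N^{-d}\big(d\log(N/r)-r^d\log\#\CA\big).
$$
The sites $i$ for which $i+B_n$ meets a chosen cube have density at most $(n+r)^dN^{-d}$. Therefore
$$
\Big|\int V\,d\mu-\int V\,d\nu\Big|\le\omega_N+N^{-d}\Big(C+\sum_{2^k<N}\omega_{2^k}(2^{k+1}+r)^d\Big)=o(N^{-d}\log N).
$$
For large $N$, the measure $\mu$ does strictly better than $\nu$ in the variational principle.
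\end{proof}

\subsection{Before the transition}
The next proposition uses induction on a cylinder disjoint from $\K$, as in \cite{BL1,BCHL}.

\begin{proposition}\label{prop-high}
Let $\K\subsetneq\CA^\N$ be a subshift, and let $V=v(\delta)$ be admissible. For $0\le\gamma<\gamma_c$ the equilibrium state is unique and has full support, and $\CP$ is analytic at $\gamma$.
\end{proposition}

\begin{proof}
An ergodic equilibrium state $\mu$ charges the cylinder of some illegal word $f$. The first return map to $[f]$ is a full shift on the return words $r$. Since $f$ is illegal, the Birkhoff sum of $V$ up to the return is a constant $V_r$ on $[rf]$. Put $F(\gamma,z)=\sum_re^{-\gamma V_r-z|r|}$.

We have $F(\gamma,\CP(\gamma))\le1$. Otherwise a Bernoulli measure on finitely many return words would contradict the definition of $\CP(\gamma)$, by Abramov's formula. Let $q_r=\mu[rf]/\mu[f]$. Then $\sum q_r|r|<\infty$, and the same formula together with Jensen's inequality gives
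$$
0\le\sum_rq_r\log\frac{e^{-\gamma V_r-\CP(\gamma)|r|}}{q_r}\le\log F(\gamma,\CP(\gamma))\le0 .
$$
Equality forces the induced measure to be Bernoulli with $q_r=e^{-\gamma V_r-\CP(\gamma)|r|}$. So $\mu$ has full support. The same is true of any other ergodic equilibrium state, which therefore charges $[f]$ and equals $\mu$.

By uniqueness, the subshift omitting $f$ has pressure smaller than $\CP(\gamma)$. A return word omits $f$ once its first letter is deleted, so $F$ converges in a complex neighborhood of $(\gamma,\CP(\gamma))$. Apply the implicit function theorem to $F=1$.
\end{proof}

\section{Renormalization of forbidden words}\label{sec-TM}

From now on $\K$ is the Thue-Morse subshift, and $V=v(\delta)$ is admissible with $nv(n)\to1$.

\subsection{The Thue-Morse language and the fixed point}
Let $\rho_0=H(\rho_0)=0110\dots$, and let $\wh H(u)$ be the word $H(u)$ without its first and last letters. An illegal word is \emph{minimal forbidden} if all its proper subwords are legal. We use the following classical facts, for which see \cite[Section 2]{BCHL}. The subshift $\K$ is minimal and uniquely ergodic, and $p(n)\le4n$. Its minimal forbidden words are
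\begin{equation}\label{eq-mfw}
000,\qquad \wh H^k(00100),\qquad \wh H^k(10101)\qquad(k\ge0)
\end{equation}
and their complements, obtained by exchanging $0$ and $1$. The language is invariant under complement and reversal.

We identify each word in \eqref{eq-mfw} with its complement, and label the resulting \emph{classes} by $-1$, $(k,1)$ and $(k,2)$. Their \emph{levels} are $-1$, $k$ and $k$. Reversal preserves each class. For a minimal forbidden word $f$, put $o(f)=|f|-2$. This is $1$ at level $-1$ and $3\cdot2^k$ at level $k\ge0$.

In $\rho_0$, the words $00$ and $11$ start only at odd positions. If $u$ contains both letters, then $\wh H(u)$ contains $00$ or $11$. For such $u$ it follows that
\begin{equation}\label{eq-desub}
\text{each occurrence of $H(u)$ or $\wh H(u)$ in $\rho_0$ comes from an occurrence of $u$.}
\end{equation}

\begin{lemma}\label{lem-fixed}
$\CR\wt V=\wt V$.
\end{lemma}

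\begin{proof}
If $3\le\delta(x)=m<\infty$, then $H(x_0\dots x_{m-1})$ is legal, while $\wh H(x_0\dots x_m)$ is illegal by \eqref{eq-desub}. So $\delta(Hx)=2m$ and $\delta(\s Hx)=2m-1$, and indeed $\tilde v(2m)+\tilde v(2m-1)=\tilde v(m)$. If $\delta(x)=2$, then $Hx$ starts with six alternating letters, and $\delta(Hx)=\delta(\s Hx)=4$. On $\K$ both sides vanish.
\end{proof}

The fixed point in \cite[Theorem 2]{BL1} is the common Ces\`aro limit of $\CR^kV$ for $V\sim1/\delta$. The lemma identifies it with our $\wt V$.

\subsection{Counting links}
The accidents of \cite{BL1} correspond to occurrences of minimal forbidden words. We cut orbits at these occurrences.

\begin{definition}
A \emph{link} is a word $g=awb$, with $a,b$ letters, such that $w$ is legal while $aw$ and $wb$ are not. It goes from its minimal forbidden prefix $f$ to its minimal forbidden suffix $f'$. With $n=n(g)=|w|$, $o=o(f)$, $o'=o(f')$ and $S(n)=\sum_{m=2}^nv(m)$, we put
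$$
\ell(g)=n-\frac{o+o'}2,\qquad E(g)=S(n)-\frac{S(o)+S(o')}2,\qquad \wt E(g)=\log\frac n{\sqrt{oo'}}.
$$
\end{definition}

Note that $n>\max(o,o')$, and that $w$ determines $g$. For $v=\tilde v$ we have $E=\wt E$ on links between non-negative levels.

Occurrences of minimal forbidden words are never nested, and two consecutive ones span a link. Conversely, gluing a path of links along their common ends creates no further occurrence, because such an occurrence would lie in the legal interior of one link. So paths of links correspond bijectively to words that begin and end with a minimal forbidden word.

If a link starts at position $0$, then $f'$ starts at position $n-o'$. At positions $1,\dots,n-o'$ the function $\delta$ takes the values $n,\dots,o'+1$. Hence, for a path $g_1,\dots,g_t$ from $f$ to $f'$, the glued word has length
\begin{equation}\label{eq-length}
\sum_i\ell(g_i)+\tfrac12(o(f)+o(f'))+2 .
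\end{equation}
The Birkhoff sum of $V$ from position $1$ to the start of the final $f'$ is
\begin{equation}\label{eq-energy}
\sum_iE(g_i)+\tfrac12\big(S(o(f))-S(o(f'))\big).
\end{equation}

\begin{lemma}\label{lem-links}
Let $f,f'$ be minimal forbidden words of levels $k,l$.
\begin{enumerate}
\item If $k,l\ge0$, then $\wh H$ maps the links from $f$ to $f'$ bijectively onto those from $\wh Hf$ to $\wh Hf'$. It doubles $n$, $o$ and $o'$.
\item Every link satisfies $\max(1,n/4)\le\ell\le n$ and $\wt E\ge\log\frac43$.
\item There are at least $2^{|k-l|}$ links from $f$ to $f'$ with $n\le C2^{\max(k,l)}$. For $\tau\ge0$ and $\gamma>2+\tau$, locally uniformly in $\gamma$,
\begin{equation}\label{eq-sum}
\sum_{g:f\to f'}n(g)^\tau e^{-\gamma\wt E(g)}\asymp2^{\tau\max(k,l)}\,2^{-(\gamma/2-1)|k-l|}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of $awb$ has the legal interior $H(w)$, the prefix $\wh Hf$ and the suffix $\wh Hf'$, so it is a link. Conversely, the interior of a link from $\wh Hf$ to $\wh Hf'$ begins and ends with the $H$-images of the interiors of $f$ and $f'$. By \eqref{eq-desub} it equals $H(w)$ for a legal $w$. The link is then $\wh H(awb)$, where $awb$ is a link from $f$ to $f'$. Injectivity is clear.

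(2) If the levels differ, one of $o,o'$ is at most half the other, so $(o+o')/2\le3n/4$. If both equal $k\ge0$, then $n\ge4\cdot2^k$ by (1). If both equal $-1$, then $n\ge2$. So $\sqrt{oo'}\le(o+o')/2\le3n/4$ in all cases.

(3) By reversal and (1), we may assume $k\ge l$ and $l\in\{-1,0\}$. Delete the first letter of $f$ and extend the result to a legal word of length $C2^k$. The word $f'$ without its last letter is legal and has length at most $4$, so it occurs there with bounded gaps. Stopping at any such occurrence beyond the initial part gives the interior of a link. This proves the first assertion and the lower bound in \eqref{eq-sum}.

If $k\ge0$, the interior of a link from $f$ begins with $H^k(010)$ or $H^k(101)$. By \eqref{eq-desub} it is a prefix of $H^k(u)$, with $u$ legal of length $\lceil n/2^k\rceil$. So there are at most $Cn2^{-k}$ links with a given $n$. This is also true for $k=-1$. Summing $Cn2^{-k}\,n^\tau(2^{k/2}/n)^\gamma$ over $n>2^k$ gives the upper bound.
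\end{proof}

We have $E=\frac12\sum_{o<m\le n}v(m)+\frac12\sum_{o'<m\le n}v(m)$, and $\wt E$ is the same expression with $\log\frac m{m-1}$ in place of $v(m)$. So for every $\eps>0$,
\begin{equation}\label{eq-compare}
E\asymp\wt E\qquad\text{and}\qquad|E-\wt E|\le\eps\wt E+C_\eps .
\end{equation}
The term $C_\eps$ can be omitted when both levels are large enough.

\subsection{A matrix formula for the pressure}
For classes $F,F'$, and for $\gamma>2$ and $z\ge0$, let
$$
M_{\gamma,z}(F,F')=\frac12\sum_{g:F\to F'}e^{-\gamma E(g)-z\ell(g)}.
$$
The factor $\frac12$ amounts to fixing the initial word in $F$. For $z=0$ and $v(n)=\log(1+\frac1n)$, this is essentially the matrix introduced in \cite{BCHL}, where its entries are bounded by desubstitution.

By reversal, $M_{\gamma,z}$ is symmetric. By \eqref{eq-sum} and \eqref{eq-compare}, its entries are bounded and decay exponentially in the difference of levels. So it is a bounded operator on $\ell^2$.

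\begin{proposition}\label{prop-matrix}
For $\gamma>2$ and $z\ge0$, we have $\CP(\gamma)\le z$ if and only if $\|M_{\gamma,z}\|\le1$.

The same equivalence holds for the pressure $\CP^+$ on the subshift omitting $000$ and $111$, and the restriction $M^+_{\gamma,z}$ to non-negative levels.
\end{proposition}

\begin{proof}
The pressure is the exponential growth rate of
$$
Z_m=\sum_{|W|=m}\ \sup_{[W]}\ \exp\Big(-\gamma\sum_{j<m}V\circ\s^j\Big).
$$
Suppose $\|M_{\gamma,z}\|\le1$, and let $z'>z$. Then $\|M_{\gamma,z'}\|<1$, because $\ell\ge1$. An illegal word consists of a legal head, the word of a path (possibly with no link), and a legal tail. The vector $\chi(f)=\exp(\frac\gamma2S(o(f))-\frac{z'}2o(f))$ is in $\ell^2$. By \eqref{eq-length}, \eqref{eq-energy} and $V\ge0$,
$$
\sum_mZ_me^{-z'm}\le\Big(\sum_{m\ge0}p(m)e^{-z'm}\Big)^2\Big(1+2\sum_{t\ge0}\langle\chi,M_{\gamma,z'}^t\chi\rangle\Big)<\infty.
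$$
Hence $\CP(\gamma)\le z$.

Suppose $\|M_{\gamma,z}\|>1$. The norm still exceeds $1$ for some $z'>z$ and some finite set of links closed under reversal and complement. So the paths made of these links have infinite total weight. For such paths, \eqref{eq-length} and \eqref{eq-energy} show that the length and the full Birkhoff sum are $\sum\ell(g_i)+O(1)$ and $\sum E(g_i)+O(1)$. Therefore $\sum_mZ_me^{-z'm}=\infty$, and $\CP(\gamma)\ge z'$.

The proof for $\CP^+$ is the same, with paths that avoid level $-1$.
\end{proof}

\subsection{The function $\Lambda$}
For $j\in\Z$ and $\alpha,\beta\in\{1,2\}$, put
$$
m_\gamma(j)_{\alpha\beta}=\frac12\sum_{g:(k,\alpha)\to(k+j,\beta)}\Big(\frac{3\cdot2^{k+j/2}}{n(g)}\Big)^\gamma .
$$
By Lemma~\ref{lem-links}, this does not depend on $k\ge\max(0,-j)$, and
\begin{equation}\label{eq-m}
m_\gamma(j)_{\alpha\beta}=m_\gamma(-j)_{\beta\alpha}\asymp r^{|j|},\qquad r=2^{1-\gamma/2}.
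\end{equation}
Let $T_\gamma$ act on functions on $\Z\times\{1,2\}$ by $(T_\gamma u)(k)=\sum_lm_\gamma(l-k)u(l)$. For $V=\wt V$, the matrix $M^+_{\gamma,0}$ is exactly the restriction of $T_\gamma$ to $k\ge0$. The symbol of $T_\gamma$ is
\begin{equation}\label{eq-G}
G(\gamma,s)=\sum_{j\in\Z}m_\gamma(j)\,2^{js},\qquad|\mathrm{Re}\,s|<\gamma/2-1 .
\end{equation}
For real $s$, let $\Lambda(\gamma,s)$ be its Perron eigenvalue. This eigenvalue is simple, so it extends analytically to nearby complex $s$. It is even in $s$, since $G(\gamma,-s)$ is the transpose of $G(\gamma,s)$. For imaginary $s$ the matrix $G$ is Hermitian. The Fourier transform gives $\|T_\gamma\|=\Lambda(\gamma,0)$ on $\ell^2$.

\begin{lemma}\label{lem-Lambda}
We have $\partial_\gamma\Lambda\le-\Lambda\log\frac43$ and $\partial_s^2\Lambda(\gamma,0)>0$. The function $s\mapsto\Lambda(\gamma,s)$ increases strictly to $\infty$ on $[0,\gamma/2-1)$, and $\Lambda(\gamma,0)\to\infty$ as $\gamma\downarrow2$.
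\end{lemma}

\begin{proof}
The first inequality follows from $\wt E\ge\log\frac43$. For small real $\theta$, let $\xi$ be a unit leading eigenvector of $G(\gamma,i\theta/\log2)$. It is close to a positive vector, up to a phase. In $\langle\xi,G\xi\rangle$, keep the two terms containing $m_\gamma(\pm1)_{11}$ and bound all others by their moduli. This gives
$$
\Lambda(\gamma,i\theta/\log2)\le\Lambda(\gamma,0)-2m_\gamma(1)_{11}|\xi_1|^2(1-\cos\theta),
$$
so $\partial^2_s\Lambda(\gamma,0)>0$.

For real $s$, the function $\log\Lambda=\lim_t\frac1t\log(G^t)_{11}$ is convex and even in $s$. Hence it increases strictly for $s\ge0$. Both divergences follow from the lower bound in \eqref{eq-m}. That bound is uniform as $\gamma\downarrow2$, by the first assertion of Lemma~\ref{lem-links}(3).
\end{proof}

Thus $\gamma_*$, $\kappa$ and $s(\gamma)$ are well defined, and $s$ is an increasing homeomorphism from $[\gamma_*,\infty)$ to $[0,\infty)$.

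\section{The pressure near the transition}\label{sec-crit}

The parameter $z$ suppresses the links above level $\log_2(1/z)$. So $M_{\gamma,z}$ resembles a convolution operator on an interval of that length. The two proofs below make this precise.

\subsection{The fixed point: Proof of Theorem~\ref{thm-KT}}

\begin{proof}[Proof of Theorem~\ref{thm-KT}]
Here $V=\wt V$. We first remove level $-1$, and then test $M^+_{\gamma,z}$ on sine waves.

\medskip\noindent
\emph{Step 1: reduction to $\CP^+$.} If $\mu$ is invariant, so is $\mu'=\frac12(H_*\mu+\s_*H_*\mu)$, and $\mu'$ gives no mass to $[000]\cup[111]$. The maps $H$ and $\s H$ are injective and intertwine $\s$ with $\s^2$, so $h_{\mu'}=\frac12h_\mu$. By Lemma~\ref{lem-fixed}, $\int\wt V\,d\mu'=\frac12\int\wt V\,d\mu$. Hence
$$
\CP^+(\gamma)\le\CP(\gamma)\le2\CP^+(\gamma).
$$
For $\gamma\ge\gamma_*$ we have $\|M^+_{\gamma,0}\|\le\Lambda(\gamma,0)\le1$, so $\CP(\gamma)=0$.

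\medskip\noindent
\emph{Step 2: sine waves.} Let $\gamma=\gamma_*-\eps$ with $\eps>0$ small, and write $\Lambda_\vartheta=\Lambda(\gamma,i\vartheta/\log2)$. Since $\Lambda$ is analytic in $(\gamma,s^2)$, Lemma~\ref{lem-Lambda} and the implicit function theorem give a solution of $\Lambda_\theta=1$ with
$$
\theta=\frac{\pi\log2}{\kappa}\sqrt\eps\,(1+O(\eps)).
$$
Thus $2^{-\pi/\theta}\asymp e^{-\kappa/\sqrt\eps}$, and we must show that $\CP^+(\gamma)\asymp2^{-\pi/\theta}$.

For small $\vartheta>0$, choose an eigenvector $\xi$ for $\Lambda_\vartheta$ with $|\xi_\alpha|\asymp1$ and $\phi_\alpha:=\arg\xi_\alpha=O(\vartheta)$. For real $b$, the function
$$
u_{\vartheta,b}(k,\alpha)=|\xi_\alpha|\sin\big((k+b)\vartheta+\phi_\alpha\big)
$$
satisfies $T_\gamma u_{\vartheta,b}=\Lambda_\vartheta u_{\vartheta,b}$. It is $C\vartheta$-Lipschitz in $k$.

\medskip\noindent
\emph{Step 3: upper bound.} Let $b$ be a large fixed integer, $u=u_{\theta,b}$ and $L=\lfloor\pi/\theta\rfloor-2b$. For small $\theta$, the function $u$ is positive on the levels $0,\dots,L$. On the levels $0$ and $L$ it is $\asymp b\theta$, with constants independent of $b$. Define $\psi=u$ on $[0,L]$ and $\psi=\theta$ above $L$. Inequalities between vectors are meant for each $\alpha$.

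For $t\ge1$, both $u(-t)$ and $u(L+t)-\psi(L+t)$ are at least $\theta(cb-Ct)$. Since $T_\gamma u=u$, the two-sided bound \eqref{eq-m} gives, for $0\le k\le L$,
\begin{align*}
(\psi-M^+_{\gamma,0}\psi)(k)&=\sum_{l<0}m_\gamma(l-k)u(l)+\sum_{l>L}m_\gamma(l-k)(u-\psi)(l)\\
&\ge\theta\,(r^k+r^{L-k})(c'b-C').
\end{align*}
We fix $b$ so that this is positive.

For $k>L$ we have $\psi(l)\le C\theta(b+|k-l|)$ for all $l\ge0$. Every link from level $k$ has $\ell\ge2^L/4$. Hence
$$
(M^+_{\gamma,z}\psi)(k)\le Cb\theta\,e^{-z2^L/4}\le\theta
$$
if $z=C_12^{-L}$ with $C_1$ large. So $M^+_{\gamma,z}\psi\le\psi$ everywhere. Schur's test gives $\|M^+_{\gamma,z}\|\le1$, that is, $\CP^+(\gamma)\le C2^{-\pi/\theta}$.

\medskip\noindent
\emph{Step 4: lower bound.} Let $\vartheta=\theta-\theta^2$. Then $\Lambda_\vartheta\ge1+c\theta^3$ and $\pi/\vartheta=\pi/\theta+O(1)$. Take $u=u_{\vartheta,b}$, where now $b$ is a negative constant such that the arch
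$$
\{(k,\alpha):0<(k+b)\vartheta+\phi_\alpha<\pi\}
$$
lies in the levels $[0,L]$, with $L=\pi/\theta+O(1)$. Let $u_0$ be $u$ on this arch and $0$ elsewhere. Then $\|u_0\|^2\asymp1/\theta$, and $0\le u_0(k)\le C\theta(L+1-k)$ for $k\le L$.

The bounded function $u-u_0$ is non-positive within distance $1/\theta$ of the arch. So $T_\gamma u_0\ge\Lambda_\vartheta u_0-Cr^{1/\theta}$ on the arch, and
$$
\langle u_0,M^+_{\gamma,0}u_0\rangle\ge\|u_0\|^2+c\theta^2 .
$$
Fix $0<\tau<\min(1,\gamma_*-2)$. From $1-e^{-z\ell}\le(zn)^\tau$ and \eqref{eq-sum} we obtain
\begin{align*}
\langle u_0,(M^+_{\gamma,0}-M^+_{\gamma,z})u_0\rangle
&\le Cz^\tau\theta^2\sum_{k,l\le L}(L+1-k)(L+1-l)\,2^{\tau\max(k,l)}r^{|k-l|}\\
&\le C(z2^L)^\tau\theta^2 .
\end{align*}
Therefore $\|M^+_{\gamma,z}\|>1$ for $z=c_12^{-L}$ with $c_1$ small. This means $\CP^+(\gamma)\ge c2^{-\pi/\theta}$.

\medskip
In particular $\CP'(\gamma_*)=0$. So every equilibrium state at $\gamma_*$ satisfies $\int\wt V\,d\mu=0$, and equals $\mu_\K$.
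\end{proof}

\subsection{Potentials asymptotic to $1/n$: Proof of Theorem~\ref{thm-exp}}

\begin{proof}[Proof of Theorem~\ref{thm-exp}]
We reduce the statement to an estimate of $\|M_{\gamma_c,z}\|$ for small $z$, and prove the two halves of that estimate separately.

\medskip\noindent
\emph{Step 1: the critical parameter.} By Lemma~\ref{lem-links}(1), \eqref{eq-compare} and Fatou's lemma,
\begin{equation}\label{eq-fatou}
\liminf_{k\to\infty,\ z2^k\to0}M_{\gamma,z}\big((k,\alpha),(k+j,\beta)\big)\ge m_\gamma(j)_{\alpha\beta}.
\end{equation}
Testing on far translates of finitely supported non-negative vectors gives $\|M_{\gamma,0}\|\ge\|T_\gamma\|$. Hence $\gamma_c\ge\gamma_*$.

For $2<\gamma<\gamma'$, Lemma~\ref{lem-links} and \eqref{eq-compare} also give
\begin{equation}\label{eq-lip}
e^{c(\gamma'-\gamma)}\|M_{\gamma',z}\|\le\|M_{\gamma,z}\|\le\|M_{\gamma',z}\|+C(\gamma'-\gamma).
\end{equation}
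Here $c=\inf E>0$. The constant $C$ is independent of $z$, and uniform for $\gamma$ away from $2$. So $\gamma_c$ is finite, and it is the unique solution of $\|M_{\gamma,0}\|=1$.

Write $M_z=M_{\gamma_c,z}$, $\lambda(z)=\|M_z\|$ and $s=s(\gamma_c)$. By monotone convergence, $\lambda(z)\to1$ as $z\downarrow0$. For $\gamma<\gamma_c$ close to $\gamma_c$, Proposition~\ref{prop-matrix} and \eqref{eq-lip} yield
$$
c\big(1-\lambda(\CP(\gamma)/2)\big)\le\gamma_c-\gamma\le C\big(1-\lambda(\CP(\gamma))\big).
$$
So the formula for the exponent follows once we prove
\begin{equation}\label{eq-gap}
1-\lambda(z)=z^{\min(1,2s)+o(1)}\qquad(z\downarrow0).
\end{equation}

\medskip\noindent
\emph{Step 2: lower bound in \eqref{eq-gap}.} Since $\ell\ge1$, we have $1-\lambda(z)\ge1-e^{-z}$. For the other bound, fix $s'\in(s,\gamma_c/2-1)$, so that $\Lambda(\gamma_c,s')>1$.

Let $T$ be $T_{\gamma_c}$ truncated to steps $|j|\le J$. For $J$ large, its symbol at $s'$ still has spectral radius above $1$. Then $\sum_{|j|\le Jt}T^t((0,1),(j,1))2^{s'j}$ grows exponentially in $t$. So we can fix $t$ and $j$ with $T^t((0,1),(j,1))>2^{-s'j}$. Necessarily $j>0$, because $\|T\|\le1$. Put $L=\lfloor\log_2(1/z)\rfloor$. By \eqref{eq-fatou},
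\begin{equation}\label{eq-climb}
M_z^t\big((k,1),(k+j,1)\big)\ge2^{-s'j}\qquad\text{for }C\le k\le L-C.
\end{equation}

Links from level $k$ have $\ell\ge2^k/4$. So $M_z$ is compact for $z>0$, and it has a unit eigenvector $\varphi\ge0$ with eigenvalue $\lambda(z)\in[\frac12,1]$. For the same reason $\varphi(k)\le2e^{-z2^k/4}$. Hence $\varphi\ge cL^{-1/2}$ at some class of level at most $L+C$.

We have $\varphi\ge M_z\varphi$ and $\varphi\ge M_z^t\varphi$. By Lemma~\ref{lem-links}(3), the entries of $M_z$ between equal or consecutive levels up to $L+C$ are bounded below. So $\varphi$ changes by a bounded factor between such classes. Combining this with \eqref{eq-climb} and the symmetry of $M_z$, we get
$$
\varphi(L,1)\ge cL^{-1/2}2^{-s'L}.
$$
The diagonal entry of $M_0-M_z$ at $(L,1)$ is bounded below, since $z\ell\ge\frac18$ for the links involved. As $\|M_0\|=1$,
$$
1-\lambda(z)\ge\langle\varphi,(M_0-M_z)\varphi\rangle\ge cL^{-1}z^{2s'}.
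$$
Letting $s'\downarrow s$ proves the lower bound. If $s=0$, this completes the proof of \eqref{eq-gap}.

\medskip\noindent
\emph{Step 3: upper bound in \eqref{eq-gap} for $s>0$.} Fix $0<s'<s$. Choose $\gamma'<\gamma_c$ so close to $\gamma_c$ that $s'<\gamma'/2-1$ and $\Lambda(\gamma',s')<1$. By \eqref{eq-compare}, $e^{-\gamma_cE}\le Ce^{-\gamma'\wt E}$, and we may take $C=1$ when both levels are at least some $k_0$.

Let $N$ be $M_0$ with the rows and columns of level below $k_0$ replaced by zero. Then $\|N\|\le\Lambda(\gamma',0)<1$, and $M_0-N$ has finite rank. So $1=\|M_0\|$ is an eigenvalue of $M_0$, with a unit eigenvector $\psi\ge0$.

On the levels $k\ge k_0$ we have $\psi=\sum_{t\ge0}N^t\chi$, where $\chi$ is the contribution of the lower levels to $M_0\psi$. By \eqref{eq-sum}, $\chi(k)\le C2^{-s'k}$. Let $\xi$ be the Perron vector of $G(\gamma',-s')$. The function $w(k)=2^{-s'k}\xi$ satisfies $Nw\le\Lambda(\gamma',s')w$. Hence $\psi(k)\le C2^{-s'k}$.

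For $0<\tau<\min(1,2s')$, another use of \eqref{eq-sum} gives
\begin{align*}
1-\lambda(z)\le\langle\psi,(M_0-M_z)\psi\rangle
&\le Cz^\tau\sum_{k,l}2^{-s'(k+l)+\tau\max(k,l)-s'|k-l|}\\
&=Cz^\tau\sum_{k,l}2^{-(2s'-\tau)\max(k,l)}\le Cz^\tau .
\end{align*}
Since $\tau$ can be taken arbitrarily close to $\min(1,2s)$, this proves \eqref{eq-gap}.

\medskip\noindent
\emph{Step 4: the possible values of $\gamma_c$.} If $v\ge\tilde v$, then $\gamma_c\le\gamma_*$ by Theorem~\ref{thm-KT}, so equality holds.

For $0<t\le1$, let $v_t(n)=t\tilde v(n)$ if $n\le n_0$, and $v_t(n)=\tilde v(n)$ otherwise. For $t\le t'$ we have $(t/t')v_{t'}\le v_t\le v_{t'}$, so $\gamma_c$ depends continuously on $t$. It equals $\gamma_*$ at $t=1$. The uniform Bernoulli measure shows that $\gamma_c\ge\log2/\max v_t$, which is arbitrarily large when $n_0$ is large and $t$ is small. So every value in $[\gamma_*,\infty)$ is attained.
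\end{proof}

\end{document}
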